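\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bA{\mathbf A}
\newcommand\Pcal{\mathcal P}
\newcommand\Ccal{\mathcal C}
\newcommand\so{\mathfrak{so}}
\newcommand\di{\partial}
\newcommand\wt{\widetilde}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\begin{center}
{\bf\LARGE Proper minimal surfaces and minimal surfaces\\[1mm]
of finite total curvature with symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
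\end{center}

\bigskip

{\small
\noindent{\bf Abstract}
Let a finite group $G$ act conformally on an open conformal surface $X$ and orthogonally on $\R^n$, $n\ge3$. The surface may be nonorientable, and $G$ may contain reflections. We prove that $X$ admits a proper $G$-equivariant conformal minimal immersion into $\R^n$ if and only if it admits a proper $G$-equivariant smooth immersion. If $X$ is a finitely punctured compact surface, then every equivariant immersion of $X$ is equivariantly regularly homotopic to a complete conformal minimal immersion of finite total curvature, and immersions of the latter kind satisfy a Runge theorem with interpolation. These results settle two problems of Forstneri\v c.

\smallskip
\noindent{\bf Keywords:} minimal surface, equivariant immersion, proper map, finite total curvature

\noindent{\bf MSC (2020):} Primary 53A10; Secondary 30E10, 32E30, 14H05
}

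\section{Introduction}\label{sec:intro}

Many classical minimal surfaces were discovered through their symmetries. In this paper we determine when a given finite group of symmetries and a given conformal structure can be realised by a proper minimal surface, and when by a complete one of finite total curvature.

Let $G$ be a finite group of conformal diffeomorphisms of a connected open conformal surface $X$, and fix an orthogonal action of $G$ on $\R^n$, $n\ge3$, not necessarily faithful. A map $F:X\to\R^n$ is \emph{equivariant} if $F\circ g=gF$ for all $g\in G$, and \emph{nondegenerate} if no affine hyperplane contains its image. We write $G_x$ for the stabiliser of $x\in X$ and put
\[
X_0=\{x\in X: G_x\neq\{1\}\}.
\]
This set is the union of a discrete set and of the fixed curves of reflections, which we call \emph{mirrors}. We say that $X$ has \emph{finite conformal type} if $X=\Sigma\setminus P$, where $\Sigma$ is a closed conformal surface and $P\ne\varnothing$ is finite. The action of $G$ then extends to $\Sigma$.

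Suppose first that $X$ is a Riemann surface and $G$ acts holomorphically. Forstneri\v c \cite[Theorem 1.1]{F} proved that an equivariant conformal minimal immersion $X\to\R^n$ exists if and only if
\begin{equation}\label{eq:stab}
\text{for each $x\in X_0$ there is a $G_x$-equivariant conformal linear embedding $T_xX\to\R^n$.}
\end{equation}
(This is the corrected form of the condition; see \cite[Theorem 1.1]{AF26}.) He asked whether the immersion can be made proper \cite[Problem 1.13]{F}, or complete with finite total curvature \cite[Problem 6.2]{F}, and he left open the case of nonorientable surfaces, where mirrors may occur. Our main result deals with all three questions.

\begin{theorem}\label{th:main}
Let $G$ be a finite group of conformal diffeomorphisms of a connected open conformal surface $X$, orientable or not, and let $G$ act orthogonally on $\R^n$, $n\ge3$. Assume that an invariant neighbourhood of $X_0$ admits a smooth equivariant immersion $F_0$ into $\R^n$.
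\begin{enumerate}[\rm(a)]
\item There is a complete nondegenerate equivariant conformal minimal immersion $X\to\R^n$.
\item If $F_0|_{X_0}$ is proper, then there is a proper nondegenerate equivariant conformal minimal immersion $X\to\R^n$.
\item If $X$ has finite conformal type, then there is a complete nondegenerate equivariant conformal minimal immersion $X\to\R^n$ of finite total curvature.
\end{enumerate}
\end{theorem}

All hypotheses are necessary; for the one in (c) see \cite{CO}. When there are mirrors, the assumption on $F_0$ cannot be reduced to the pointwise condition \eqref{eq:stab}. For instance, a reflection with a closed mirror cannot act on $\R^3$ as a half-turn, since a circle does not immerse in a line. For holomorphic actions the theorem takes the following explicit form.

\begin{corollary}\label{cor:holo}
Let $X$ be a connected open Riemann surface on which $G$ acts holomorphically, and assume \eqref{eq:stab}.
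\begin{enumerate}[\rm(i)]
\item A proper equivariant conformal minimal immersion $X\to\R^n$ exists if and only if there are only finitely many $x\in X_0$ for which $G_x$ fixes no nonzero vector of $\R^n$.
\item If $X$ has finite conformal type, there is a complete equivariant conformal minimal immersion $X\to\R^n$ of finite total curvature.
\end{enumerate}
\end{corollary}

\begin{proof}
The set $X_0$ is closed and discrete. In a coordinate at $x\in X_0$ that linearises $G_x$, define $F_0$ as the embedding in \eqref{eq:stab} plus a $G_x$-fixed vector, and transport it along the orbit. Under the condition in (i) these vectors can be chosen to tend to infinity. Now apply Theorem \ref{th:main}. Conversely, an equivariant map vanishes at each point whose stabiliser fixes no nonzero vector.
\end{proof}

The condition in (i) holds whenever $X$ has finite genus, since $X_0$ is then finite. It also holds for every $X$ if $G$ acts on $\R^3$ by rotations. It is not automatic, so the answer to \cite[Problem 1.13]{F} is negative in general.

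\begin{example}
Let $X=\{(z,w)\in\C^2:w^2=\sin z\}$, and let $G=\Z_2$ act by $(z,w)\mapsto(z,-w)$ on $X$ and by $y\mapsto-y$ on $\R^n$. Condition \eqref{eq:stab} holds, but every equivariant map sends all the points $(j\pi,0)$, $j\in\Z$, to the origin.
\end{example}

Part (c) of Theorem \ref{th:main} is the case $K=\varnothing$ of the next result, which answers \cite[Problem 6.2]{F} affirmatively. The prescribed ends may lie in $X_0$, a case left open in \cite[Remark 6.4]{F}. Recall that a compact set is \emph{Runge} in $X$ if its complement has no relatively compact component.

\begin{theorem}\label{th:FTC}
Let $X$ and $G$ be as in Theorem \ref{th:main}, with $X$ of finite conformal type. Let $K\subset X$ be a smoothly bounded, invariant, compact Runge set and $A\subset\Lambda\subset\mathring K$ finite invariant sets. Let $U$ be an invariant neighbourhood of $K\cup X_0$, and let $F_0:U\setminus A\to\R^n$ be a smooth equivariant immersion whose restriction to $K\setminus A$ is a complete conformal minimal immersion of finite total curvature. Given $\epsilon>0$ and $m\in\mathbb N$, there is a complete nondegenerate equivariant conformal minimal immersion $F:X\setminus A\to\R^n$ of finite total curvature such that $F-F_0$ extends harmonically across $A$, vanishes to order $m$ on $\Lambda$, and satisfies $|F-F_0|<\epsilon$ on $K$.
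\end{theorem}

We also answer the question on regular homotopies in \cite[Remark 1.7]{F}.

\begin{theorem}\label{th:homotopy}
With $X$ and $G$ as in Theorem \ref{th:main}, every smooth equivariant immersion $X\to\R^n$ is homotopic through equivariant immersions to a conformal minimal immersion. If $X$ has finite conformal type, the latter can be chosen complete and of finite total curvature.
\end{theorem}

Section \ref{sec:periodic} extends Theorem \ref{th:main} (c) to periodic surfaces.

Let us compare these results with earlier work. Alarc\'on and Forstneri\v c \cite{AF26} recently obtained proper equivariant minimal immersions when $X$ is a bordered Riemann surface and $G$ acts holomorphically, and freely on the boundary. For an arbitrary open Riemann surface they obtained almost proper immersions, which gives part (a) of Theorem \ref{th:main} for holomorphic actions. They also solved the equivariant Calabi--Yau problem, which we do not consider. For the trivial group, properness on every open Riemann surface is due to Alarc\'on and L\'opez \cite{AL12}; see \cite[Theorem 3.10.3]{AFL} for all $n$ and \cite{AFLm} for nonorientable surfaces. Theorem \ref{th:FTC} for the trivial group was also proved by Alarc\'on and L\'opez, in \cite{AL22} for orientable and in \cite{AL26} for nonorientable surfaces; see \cite{ALar} for another approach. Those papers prescribe the flux as well, which we do not. Symmetric examples of finite total curvature and genus zero were constructed by Xu \cite{Xu}.

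Our proofs do not use the Oka principle. We regard the equivariant meromorphic maps $\Sigma\to\C^n$ as a quadratic space over the field of invariant meromorphic functions. By theorems of Tsen and Witt this space is isotropic, so its null cone is rational, and the problem reduces to approximating scalar functions. Rationality is used in a similar way by Benoist and Wittenberg \cite{BW} to approximate sections of proper families over real curves. Here we must also avoid branch points and control periods. For the former we approximate by functions whose new zeros have even order, an idea taken from \cite{AL22,AL26}. For the latter we use period dominating sprays, introduced in \cite{AF14}; ours consist of unipotent gauge transformations and are therefore algebraic.

For properness we follow the scheme of \cite{AL12}. That scheme keeps one coordinate function fixed on the whole surface, which is the obstacle to equivariance pointed out in \cite{AF26}. We fix a coordinate only on one disc at a time, and then globalise the deformation by Cartan's matrix lemma (Lemma \ref{lem:push}).

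\section{Preliminaries}\label{sec:prelim}

If $X$ is nonorientable, we replace it by its orientation cover and $G$ by $G\times\Z_2$, where the deck involution acts trivially on $\R^n$. The preimage of $X_0$ is the corresponding set for the new action, and all hypotheses lift. Hence, \emph{from now on $X$ is a Riemann surface and each $g\in G$ is holomorphic or antiholomorphic.} Every stabiliser acts by rotations and reflections in a suitable local coordinate. We denote by $Q\subset X_0$ the discrete set of points fixed by a nontrivial holomorphic element. For a reflection $g$, that is, an antiholomorphic element with a fixed point, $E_\pm=E_\pm(g)\subset\R^n$ are its $(\pm1)$-eigenspaces.

Put $\la z,w\ra=\sum z_jw_j$, $q(z)=\la z,z\ra$, and $\bA_*=\{z\in\C^n\setminus\{0\}:q(z)=0\}$. If $g$ is holomorphic, let $\hat g$ act trivially on $\C$ and by $z\mapsto gz$ on $\C^n$. Otherwise, let it act by conjugation on $\C$ and by $z\mapsto g\bar z$ on $\C^n$. On matrices it acts by $N\mapsto\hat gN\hat g^{-1}$. A map or form $\omega$ is \emph{equivariant} (\emph{invariant}, if scalar valued) when $g^*\omega=\hat g\omega$ for all $g$. The averaging operator $\omega\mapsto|G|^{-1}\sum_g\hat g^{-1}g^*\omega$ preserves holomorphy. Forms are measured with a fixed invariant conformal metric.

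An equivariant map $F$ is a conformal minimal immersion if and only if $\Phi=2\di F$ is holomorphic with values in $\bA_*$. In this case $\Phi$ is equivariant and $dF=\Re\Phi$. On a finitely punctured compact surface, with or without boundary, $F$ is complete with finite total curvature if and only if $\Phi$ has a pole at each puncture; see \cite{CO} or \cite[Chapter 4]{AFL}.

\subsection*{Polyhedra and cores}
All triangulations are invariant, have smooth edges, and are subdivided so that the stabiliser of a simplex fixes it pointwise. Then triangles have trivial stabilisers and $X_0$ is a subcomplex. Each edge either lies on a mirror or is \emph{free}, meaning that its stabiliser is trivial. A \emph{polyhedron} is an invariant subcomplex of such a triangulation, and a \emph{graph} is a polyhedron without triangles. A \emph{half-disc} in a compact domain $L$ is a subset homeomorphic to $\{|\zeta|<1,\ \Im\zeta\ge0\}$ which meets $bL$ precisely in the diameter. Closed half-discs are defined in the same way.

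\begin{lemma}\label{lem:collapse}
Let $L\subset X$ be a triangulated, invariant, smoothly bounded compact domain, and let $K\subset\mathring L$ be a Runge subpolyhedron, possibly empty. There is a graph $T\subset L$, containing $X_0\cap L$ and all vertices, such that $L$ collapses equivariantly onto $K\cup T$ and $K\cup T$ collapses onto $T$. The components of $L\setminus(K\cup T)$ are half-discs, and $G$ permutes them freely.
\end{lemma}

\begin{proof}
We remove the triangles outside $K$ one orbit at a time. Suppose that some remain. Since $K$ is Runge, a path in $X\setminus K$ avoiding the vertices joins one of them to $X\setminus L$. Hence some edge $e\not\subset K$ belongs to exactly one remaining triangle $\Delta$. This edge is free, since the remaining set is invariant and a reflection interchanges the two sides of its mirror. Remove the orbits of the interiors of $e$ and $\Delta$.

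When only the triangles of $K$ are left, each component of the removed set is a tree of open triangles growing from a single free edge in $bL$. It is therefore a half-disc with trivial stabiliser. Continuing the procedure with $K$ replaced by $\varnothing$ gives $T$.
\end{proof}

Let $X=\Sigma\setminus P$ have finite conformal type. A compact polyhedron $S\subset X$ with more than one point is a \emph{core} if each component of $\Sigma\setminus S$ is a disc containing exactly one point of $P$. A core is connected, Runge, and a deformation retract of $X$. Uniformising the discs gives coordinates $z_p$ with $|z_p|<1$ and $z_p(p)=0$, in which $G$ acts by rotations and reflections. In particular, a core meets every mirror of $\Sigma$. The sets
\[
S_\rho=\Sigma\setminus\bigcup_{p\in P}\{|z_p|<\rho\},\qquad 0<\rho<1,
\]
are smoothly bounded cores which decrease to $S$ as $\rho\to1$. If $L$ in Lemma \ref{lem:collapse} is a core, then so are $K\cup T$ and $T$.

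Every connected, invariant, smoothly bounded compact domain $L$ in an arbitrary $X$ can be regarded as a core. Indeed, each component of an invariant collar of $bL$ is conformally a round annulus, on which its stabiliser acts by rotations and reflections. Gluing discs to the outer sides embeds a neighbourhood of $L$ equivariantly in a compact surface $\Sigma$, and we let $P$ consist of the centres of the discs. We call this \emph{capping} $L$.

\subsection*{Weierstrass pairs}
The following notion is a variant of the generalized conformal minimal immersions of \cite{AFL,F}.

\begin{definition}
Let $S$ be a polyhedron and $A\subset\mathring S$ a finite invariant set, empty unless mentioned. A \emph{null form} on $S$ is an equivariant continuous $(1,0)$-form $\Phi$ along $S\setminus A$ with values in $\bA_*$, holomorphic in $\mathring S\setminus A$, and having a pole at each point of $A$. A \emph{pair} $(F,\Phi)$ on $S$ consists of a null form and a continuous equivariant map $F:S\setminus A\to\R^n$ such that $dF=\Re\Phi$ in the interior and along the edges.
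\end{definition}

\begin{lemma}\label{lem:edges}
\begin{enumerate}[\rm(i)]
\item Let $F_0$ be a smooth equivariant immersion near a graph $T$. Precompose it with a suitable diffeomorphism, equivariantly isotopic to the identity and supported arbitrarily near the vertices where $dF_0$ is not conformal. Then there is a pair $(F_0|_T,\Phi)$ such that $\Phi=2\di F_0$ wherever $dF_0$ is conformal, and $(1-s)dF_0+s\Re\Phi$ is injective along $T$ for all $s\in[0,1]$.
\item A pair given at the two ends of a free edge extends over the edge, with $F$ taking values in any given connected open set which contains its two end values.
\item On any edge, a small change of a pair at one end extends to a small change on the edge which leaves the other end unaffected.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi\mapsto\Re\Phi$ identifies $\bA_*$-valued $(1,0)$-covectors at $x$ with conformal linear embeddings $T_xX\to\R^n$. Along an edge with unit tangent $\tau$ we have $\Phi(\tau)=F'-i|F'|\nu$. Thus a pair on the edge is the same as an immersed $C^1$ arc $F$ with a continuous unit normal field $\nu$. On a mirror, equivariance means that $F$ lies in $E_+$ and $\nu$ lies in $E_-$. This gives (iii), and also (ii), because the unit normal sphere is connected when $n\ge3$.

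For (i), at a vertex $x$ write $dF_0=\ell\circ e^H$, with $\ell$ an isometric embedding and $H$ symmetric. Then $H$ commutes with $G_x$. In a linearising coordinate $z$, the time-one flow of $-\chi(|z|)Hz$, with $\chi$ a cutoff function, makes $dF_0$ conformal at $x$. Along an edge, let $\Re\Phi$ be the conformal map onto the image of $dF_0$ which agrees with $dF_0$ on $\tau$ and induces the same orientation.
\end{proof}

\subsection*{Approximation}
Let $X=\Sigma\setminus P$, and let $\Bbbk$ be the field of invariant meromorphic functions on $\Sigma$. A meromorphic map on $\Sigma$ is \emph{regular} if it has no poles in $X$. The classical Runge--Mergelyan theorem (see \cite{Bi,Ro} and \cite[Section 1.12]{AFL}), followed by averaging, gives the following statement.

\begin{enumerate}
\item[(R)] Let $S\subset X$ be a compact Runge polyhedron. Let $h_0$ be an invariant function, continuous on $S$ and holomorphic in $\mathring S$ apart from finitely many poles in $\mathring S$. There is $h\in\Bbbk$, holomorphic on $X\setminus S$, such that $h-h_0$ has no poles on $S$, is as small as desired there, and vanishes to a given order at finitely many given points of $\mathring S$. Invariant holomorphic jets of $h$ may also be prescribed at finitely many points of $X\setminus S$.
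\end{enumerate}

Fix finite invariant sets $A\subset\Lambda\subset\mathring S$ and an integer $m\ge1$. We say that null forms $\Phi$ \emph{approximate} a null form $\Phi_0$ on $S$ if $\Phi-\Phi_0$ extends holomorphically across $A$, vanishes to order $m$ on $\Lambda$, and can be made arbitrarily small on $S$.

\begin{lemma}\label{lem:local}
A null form $\Phi_0$ on a core $S$ can be approximated by null forms defined on neighbourhoods of $S$.
\end{lemma}

\begin{proof}
Let $D$ be the polar divisor of $\Phi_0$ and let $\mathcal L=T^*X\otimes\mathcal O(D)$. This line bundle is holomorphically trivial, and $\Phi_0$ is a nowhere vanishing section of $\mathcal L^{\oplus n}$ over $S$. By Mergelyan's theorem, $\mathcal O(X)$ is dense in the algebra $\mathcal A(S)$ of continuous functions on $S$ that are holomorphic in $\mathring S$. Since $S$ is Runge, the spectrum of $\mathcal A(S)$ is $S$. Hence there is a section $\Psi_0$ of $(\mathcal L^{-1})^{\oplus n}$ of class $\mathcal A(S)$ with $\la\Phi_0,\Psi_0\ra=1$. By averaging we may take it equivariant.

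Approximate $\Psi_0$ and $\Phi_0$ by equivariant holomorphic sections $\Psi$ and $\Phi_1$ on $X$, the latter agreeing with $\Phi_0$ to high order on $\Lambda$. Then $b=\la\Phi_1,\Psi\ra$ is close to $1$ and $q(\Phi_1)$ is small near $S$. Using the principal square root, put
\[
t=-\frac{q(\Phi_1)}{b+\sqrt{b^2-q(\Phi_1)q(\Psi)}}.
\]
This is a small invariant holomorphic section of $\mathcal L^2$ near $S$ which vanishes to high order on $\Lambda$, and $q(\Phi_1+t\Psi)=0$. Take $\Phi=\Phi_1+t\Psi$. The maximum principle shows that the holomorphic form $\Phi-\Phi_0$ is small near $A$ as well.
\end{proof}

\section{Equivariant meromorphic maps to the null quadric}\label{sec:algebra}

In this section and the next, $X=\Sigma\setminus P$ has finite conformal type. Let $V$ be the $\Bbbk$-vector space of equivariant meromorphic maps $\Sigma\to\C^n$. The group $G$ acts faithfully on the field $\mathcal M$ of meromorphic functions on $\Sigma$, with fixed field $\Bbbk$. It acts semilinearly on $\mathcal M^n$, with fixed space $V$. By Galois descent (Hilbert's Theorem 90), a $\Bbbk$-basis of $V$ is an $\mathcal M$-basis of $\mathcal M^n$. Thus $q$ is a nondegenerate quadratic form of rank $n$ on $V$.

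At all but finitely many points, a basis of $V$ evaluates to a basis of $\C^n$. If such a point lies on the mirror of $g$, the values form a real basis of the fixed space of $\hat g$, namely
\[
W_g=E_+\oplus iE_-.
\]
On this space $q$ has signature $(\dim E_+,\dim E_-)$. Elements of $\so(V)$ are equivariant meromorphic maps $\Sigma\to\so(n,\C)$. We write $a\wedge b$ for the skew map $z\mapsto\la z,a\ra b-\la z,b\ra a$.

We use two classical theorems on a quadratic form of rank at least $3$ over the function field of a curve. If the curve is complex, the form is isotropic (Tsen; see \cite[Chapter X, \S7]{Se}). If the curve is real and the form is indefinite at all but finitely many of its real points, of which there may be none, the form is again isotropic (Witt \cite[Satz 22]{W}).

\begin{lemma}\label{lem:iso}
Assume that some core carries a null form. Then $V$ is spanned by null vectors and $\so(V)$ is spanned by nilpotent elements. Every null vector $u'\ne0$ belongs to a basis $u,u',w_1,\dots,w_{n-2}$ of $V$ in which
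\begin{equation}\label{eq:basis}
q\Big(\alpha u+\alpha'u'+\sum\beta_jw_j\Big)=2\alpha\alpha'+\sum c_j\beta_j^2,\qquad c_j\in\Bbbk\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
If $G$ acts holomorphically, $V$ is isotropic by Tsen's theorem. Otherwise $\Bbbk$ is the function field of a real curve, whose real points are the orbits of the points on mirrors. Each mirror meets the core at a point $x\notin A$. The real part of the null form embeds $T_xX$ in $\R^n$ equivariantly, so $E_+\neq0\neq E_-$. Hence $q$ is indefinite on $W_g$, and Witt's theorem applies.

Splitting off a hyperbolic plane gives \eqref{eq:basis}. The vectors $u$, $u'$ and $a_j=u+w_j-\frac12c_ju'$ are null and span $V$. If $a$ is null and $b\perp a$, then $(a\wedge b)^3=0$. The nilpotent elements $u\wedge w_j$, $u'\wedge w_j$, $a_j\wedge w_l$ $(l\ne j)$ and $a_1\wedge(w_1-c_1u')$ span $\so(V)$.
\end{proof}

Let $T$ be a graph which is a core and has $\Lambda$ among its vertices. Choose one oriented edge $e$ in each orbit. For an equivariant continuous form $\Psi$ along $T$, put
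\[
\Pcal(\Psi)=\Big(\Re\int_e\Psi\Big)_e\in\Ccal:=\bigoplus_e(\R^n)^{G_e}.
\]

\begin{lemma}\label{lem:period}
Let $\Phi_0$ be a null form on a core $S\supset T$. There are equivariant regular maps $\Gamma_t:X\to SO(n,\C)$, depending polynomially on $t\in\R^{\dim\Ccal}$, such that $\Gamma_0=I$, $\Gamma_t-I$ vanishes to any given order on $\Lambda$, and $t\mapsto\Pcal(\Gamma_t\Phi_0-\Phi_0)$ is a local diffeomorphism at $0$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of regular nilpotent elements of $\so(V)$ vanishing to the given order on $\Lambda$, which we take larger than the orders of the poles of $\Phi_0$. By Lemma \ref{lem:iso} and clearing denominators, $\mathcal N$ spans $\so(V)$ over $\Bbbk$. It suffices to show that the real span $\Ccal'$ of the vectors $\Pcal(N\Phi_0)$, $N\in\mathcal N$, equals $\Ccal$. Indeed, if $N_1,\dots,N_d$ yield a basis, then $\Gamma_t=\prod_j\exp(t_jN_j)$ has the stated properties.

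Fix an edge $e$. Put $(W,\mathbb F)=(\C^n,\C)$ if $e$ is free, and $(W,\mathbb F)=(W_g,\R)$ if $e$ lies on the mirror of $g$. At a generic point $x\in e$, the values $N(x)$ span $\so(W)$ over $\mathbb F$. Let $\phi=a-ib\in W$ be the value of $\Phi_0$ on the unit tangent of $e$ at $x$, with $a,b\in\R^n$.

For $c\in\mathbb F$, take continuous invariant functions on $T$ which are concentrated near $Gx$ and tend on $e$ to $c$ times the point mass at $x$. By (R) they are uniform limits of regular $h\in\Bbbk$, and $hN\in\mathcal N$. Since $\Ccal'$ is closed, it contains the vector whose $e$-component is $\Re(cN(x)\phi)$ and whose other components vanish. The vectors $cN(x)\phi$ span $\so(W)\phi=\phi^\perp\cap W$ over $\R$. Finally, every $v\in(\R^n)^{G_e}$ is the real part of
\[
v+i\,\frac{(v\cdot b)a-(v\cdot a)b}{|a|^2}\in\phi^\perp\cap W.
\]
(On a mirror, $v,a\in E_+$ and $b\in E_-$.) Hence $\Ccal'=\Ccal$.
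\end{proof}

By Brouwer's theorem, a continuous map which is uniformly close to the one in Lemma \ref{lem:period} near $0$ has a zero close to $0$. In particular, if $\Phi$ approximates $\Phi_0$ closely enough, then $\Pcal(\Gamma_t\Phi-\Phi_0)=0$ for some small $t$. We call this \emph{correcting the periods}.

\begin{lemma}\label{lem:even}
Let $\alpha_0\not\equiv0$ be an invariant meromorphic function near a core $K$. There is $\alpha\in\Bbbk$ which on $X\setminus K$ is holomorphic and has only zeros of even order, such that $\alpha/\alpha_0$ is holomorphic near $K$, is as close to $1$ on $K$ as desired, and agrees with $1$ to a given order at finitely many given points of $K$.
\end{lemma}

\begin{proof}
Choose $\rho$ such that $\alpha_0$ is defined near $K_\rho$ and has no zeros or poles in $K_\rho\setminus K$. Extend $\alpha_0|_{K_\rho}$ to $X$ by making it constant along the radii of the discs $\{|z_p|\le\rho\}$. This gives a continuous invariant function $a:X\setminus Z\to\C^*$, where $Z\subset K$ is the set of zeros and poles of $\alpha_0$ in $K$.

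The double cover $\{(x,y):y^2=a(x)\}$ of $X\setminus Z$ inherits a complex structure from $X$. It compactifies to a branched cover $\Sigma'\to\Sigma$, possibly disconnected, which is unbranched over $X\setminus Z$. The group $G$ acts on $\Sigma'$ by $(x,y)\mapsto(gx,\hat gy)$, and this action commutes with the deck involution $\iota$. Take a meromorphic function on $\Sigma'$ which equals $1$ on $Gx'$ and $-1$ on $\iota Gx'$, where $x'$ has trivial stabiliser in $G\times\la\iota\ra$. Averaging it over $G$ and taking the $\iota$-odd part gives an invariant odd meromorphic function $\sigma$ which does not vanish identically on any component.

Then $\psi=\sigma^2$ descends to an element of $\Bbbk$ whose order is even at every point of $X\setminus K$. Moreover, $s_0=y/\sigma$ descends to an invariant meromorphic function on $\mathring K_\rho$, and $\alpha_0=\psi s_0^2$ there. Pick $\rho'\in(\rho,1)$ such that $s_0$ has no zeros or poles on $bK_{\rho'}$. Apply (R) on $K_{\rho'}$, interpolating at the given points and at the zeros and poles of $s_0$. We obtain $s\in\Bbbk$, holomorphic on $X\setminus K_{\rho'}$, such that $s/s_0$ is holomorphic and close to $1$ on $K_{\rho'}$. We also require $s$ to vanish to high order at the poles of $\psi$ in $X\setminus K_{\rho'}$. Then $\alpha=\psi s^2$ has the stated properties.
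\end{proof}

\section{Symmetric minimal surfaces of finite total curvature}\label{sec:FTC}

All the theorems in this paper rest on the following result.

\begin{proposition}\label{prop:main}
Let $T\subset S$ be cores, where $T$ is a graph having $\Lambda$ among its vertices. Every null form $\Phi_0$ on $S$ can be approximated by null forms $\Phi$ on $X$ which are meromorphic on $\Sigma$, have a pole at every point of $P$, and satisfy $\Pcal(\Phi-\Phi_0)=0$.

If $(F_0,\Phi_0)$ is a pair, then $\Phi=2\di F$ for a complete equivariant conformal minimal immersion $F:X\setminus A\to\R^n$ of finite total curvature. The difference $F-F_0$ is small on $S$, harmonic across $A$, zero at the vertices of $T$, and vanishes to order $m$ on $\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: enlarging the core.} By Lemma \ref{lem:local} and a correction of periods, we may assume that $\Phi_0$ is a null form on some $S_\rho$. By Lemma \ref{lem:iso} there is a basis as in \eqref{eq:basis} with $\la\Phi_0,u'\ra\not\equiv0$. Let $\theta$ be the differential of a nonconstant element of $\Bbbk$. Choose a finite invariant set $B\subset X$ which contains
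\begin{itemize}
\item the sets $Q$ and $\Lambda$,
\item the zeros and poles in $X$ of $\theta$ and of the $c_j$, and the poles in $X$ of the basis vectors,
\item a point $y_p$ with $0<|z_p(y_p)|<\rho$ for every $p\in P$.
\end{itemize}
By \eqref{eq:basis}, the basis of $V$ evaluates to a basis of $\C^n$ at every point of $X\setminus B$.

Join each point of $B\setminus S_\rho$ to $S_\rho$ by a radial segment. The result is a core $S'\supset B$. Extend $\Phi_0$ to the segments by letting the value of $\Phi_0/dz_p$ at $re^{i\vartheta}$ be $c(r)$ times its value at $\rho e^{i\vartheta}$, where $c$ is a positive continuous function with $c(\rho)=1$. This is a null form on $S'$. Choose $c$ such that
\begin{equation}\label{eq:pole}
|\Phi_0/dz_p|(y_p)>\max_{|z_p|=\rho}|\Phi_0/dz_p|\qquad\text{for all }p\in P.
\end{equation}
By the maximum principle, a null form on $X$ which is meromorphic on $\Sigma$ and close to $\Phi_0$ on $S'$ has a pole at every $p\in P$. Correcting periods preserves meromorphy on $\Sigma$. It therefore suffices to approximate $\Phi_0$ on $S'$ by null forms on $X$ that are meromorphic on $\Sigma$, disregarding periods. By Lemma \ref{lem:local}, we may assume for this purpose that $\Phi_0$ is defined near $S'$. We still have $\la\Phi_0,u'\ra\not\equiv0$.

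\smallskip
\emph{Step 2: algebraic approximation.} Near $S'$ write
\[
\Phi_0=\Big(\alpha_0u+\alpha_0'u'+\sum\beta_{0,j}w_j\Big)\theta,\qquad
\alpha_0'=-\frac{\sum c_j\beta_{0,j}^2}{2\alpha_0}.
\]
The coefficients are invariant meromorphic functions with poles in $B$, and $\alpha_0\not\equiv0$. Choose a smoothly bounded core $K$ in their domain such that $S'\subset\mathring K$ and $\alpha_0$ has no zeros on $bK$. Let $Z$ be the union of $B$ and the zeros of $\alpha_0$ in $K$. Take $\alpha$ from Lemma \ref{lem:even}, with $\alpha/\alpha_0$ agreeing with $1$ to high order on $Z$.

The function $\alpha$ has finitely many zeros in $X\setminus K$. Let $x$ be one of them, of order $2d$. Since $x\notin Q$, the group $G_x$ is trivial or acts by conjugation in a local coordinate $z$ centred at $x$. Hence the germ $z^d$ is invariant. By (R) there are $\beta_j\in\Bbbk$, holomorphic on $X\setminus K$, such that
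\begin{itemize}
\item $\beta_j-\beta_{0,j}$ is holomorphic and small on $K$ and vanishes to high order on $Z$;
\item at each zero of $\alpha$ in $X\setminus K$, of order $2d$, the function $\beta_1$ vanishes to order exactly $d$ and the other $\beta_j$ vanish to order greater than $d$.
\end{itemize}
Define
\[
\alpha'=-\frac{\sum c_j\beta_j^2}{2\alpha},\qquad
\Phi=\Big(\alpha u+\alpha'u'+\sum\beta_jw_j\Big)\theta.
\]
This form is equivariant and meromorphic on $\Sigma$, and $q(\Phi)=0$. On $X\setminus K$ the function $\alpha'$ is holomorphic, and it is nonzero at the zeros of $\alpha$. Hence $\Phi$ has neither zeros nor poles there.

On $K$, the difference $\Phi-\Phi_0$ can have poles only in $Z$. If the order of interpolation is high enough, it is holomorphic at these points and vanishes there to order $m$. The required order depends only on $\Phi_0$, $\theta$ and the basis. The difference is small on $bK$, and hence on $K$ by the maximum principle. Since $|\Phi_0|$ is bounded away from zero on $K\setminus A$, the form $\Phi$ has no zeros in $K$. This proves the first assertion.

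\smallskip
\emph{Step 3: integration.} The form $\Re(\Phi-\Phi_0)$ is closed on $S$ and has zero integral over every edge of $T$. The inclusion $T\subset S$ is a homotopy equivalence, so this form has a primitive $H$ on $S$ which vanishes at all vertices of $T$. The map $H$ is small. It is equivariant, since $H\circ g-gH$ is constant and vanishes at the vertices. Thus $F=F_0+H$ is an equivariant primitive of $\Re\Phi$ on $S\setminus A$. It extends to $X\setminus A$, which deformation retracts onto $S\setminus A$. Since $\Phi$ has a pole at each point of $P\cup A$, the immersion $F$ is complete and has finite total curvature.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:FTC} and \ref{th:main} (c)]
Choose a smoothly bounded core $L$ with $K\subset\mathring L$. Triangulate it so that $K$ is a subpolyhedron, the points of $\Lambda$ are vertices, and $L\setminus(K\cup X_0)$ contains at least $n+1$ orbits of vertices. Let $T$ be given by Lemma \ref{lem:collapse}.

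By Lemma \ref{lem:edges} (i), the pair $(F_0,2\di F_0)$ on $K$ extends to $K\cup(X_0\cap L)$. Define it equivariantly at the remaining vertices, so that its values there affinely span $\R^n$. Extend it over the remaining edges of $T$, which are free, by Lemma \ref{lem:edges} (ii). Now apply Proposition \ref{prop:main} with $S=K\cup T$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:homotopy}}\label{sec:proper}

In the next two lemmas, $L$ is a connected, invariant, smoothly bounded compact domain, which we cap so that it is a core. The real numbers $r\le R$ may be negative. Approximation of pairs is uniform in both components.

\begin{lemma}\label{lem:push}
Let $T\subset L$ be a graph which is a core. Let $\Omega\subset L\setminus T$ be a closed half-disc with piecewise smooth boundary whose translates are pairwise disjoint, and put $\kappa=\overline{b\Omega\setminus bL}$. Let $(F_0,\Phi_0)$ be a pair on $L$, and let $\xi\in\R^n$ be a unit vector such that $F_0\cdot\xi>r$ on $\kappa$ and $F_0\cdot\xi>R$ at the two ends of $\kappa$. Then $(F_0,\Phi_0)$ can be approximated on $\overline{L\setminus G\Omega}$ by pairs $(F,\Phi)$ on $L$ with $|F|>r$ on $G\Omega$ and $|F|>R$ on $G\Omega\cap bL$.
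\end{lemma}

\begin{proof}
Choose a closed half-disc $\Upsilon\subset\Omega\setminus\kappa$ so large that
\begin{equation}\label{eq:gap}
F_0\cdot\xi>r\ \text{ on }\overline{\Omega\setminus\Upsilon},\qquad
F_0\cdot\xi>R\ \text{ on }bL\cap\overline{\Omega\setminus\Upsilon}.
\end{equation}
Let $C$ be a closed collar of $\kappa$ in $\Omega$, disjoint from $\Upsilon$. Join $C$ to $\Upsilon$ by a smooth arc $\lambda\subset\Omega$ which meets them only at its ends. All boundaries are taken piecewise smooth.

\smallskip
\emph{A deformation on $\Omega$.} Pick an interior point $x$ of $\lambda$. The null vector $\Phi_0(x)$ is not a multiple of $\xi$. Hence there are orthonormal vectors $\xi_1,\xi_2\perp\xi$ such that, with $\Phi^\pm=\la\Phi_0,\xi_1\pm i\xi_2\ra$, we have $\Phi^+(x)\neq0$. Let $N\in\C\,\xi_1\wedge\xi_2$ be such that $e^{hN}$ multiplies $\Phi^\pm$ by $e^{\pm h}$. Note that $e^{hN}\xi=\xi$.

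Let $\chi\ge0$ be a nonzero bump function on $\lambda$, supported so close to $x$ that $\Phi^+(\tau)$ stays in an open half-plane of $\C$ on its support. The vector $v=\Re\int_\lambda(e^{s\chi N}-I)\Phi_0$ satisfies
\[
v\cdot\xi_1+i\,v\cdot\xi_2=\frac12\int_\lambda(e^{s\chi}-1)\Phi^++\frac12\,\overline{\int_\lambda(e^{-s\chi}-1)\Phi^-}.
\]
As $s\to+\infty$, the first integral tends to infinity and the second stays bounded. Fix $s$ such that $|v|>R+\max_\Upsilon|F_0|$. Let $h$ equal $s\chi$ on $\lambda$ and $0$ on $C\cup\Upsilon$. The set $C\cup\lambda\cup\Upsilon$ is contractible, so by Mergelyan's theorem $h$ is the uniform limit on it of functions $h_l$ holomorphic near $\Omega$. Put $\sigma_l=e^{h_lN}$. Then $\sigma_l\to I$ on $C$.

\smallskip
\emph{Gluing.} Put $L'=\overline{L\setminus G\Omega}\cup GC$. Consider $\so(n,\C)$-valued maps $a$ on $L'$, $b$ on $\Omega$ and $c$ on $C$, continuous and holomorphic in the interior, with $a$ equivariant. They form real Banach spaces. The map $(a,b)\mapsto\log(e^ae^{-b})|_C$ has differential $(a,b)\mapsto a-b$ at the origin, and we claim that this differential has a bounded right inverse.

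To see this, extend $c$ equivariantly to $GC$. Take a smooth invariant function $\eta$ on $L$ which is $0$ near $\overline{L\setminus G\Omega}$ and $1$ near $\overline{G\Omega\setminus GC}$. A Cauchy kernel and averaging give a continuous equivariant solution $w$ on $L$ of $\bar\di w=c\,\bar\di\eta$, depending linearly and boundedly on $c$. Then $a=\eta c-w$ and $b=(\eta-1)c-w$ satisfy $a-b=c$, proving the claim.

The implicit function theorem now gives, for large $l$, maps $a_l\to0$ and $b_l\to0$ with $e^{a_l}=\sigma_le^{b_l}$ on $C$. (This is Cartan's lemma.) We define an equivariant map $\gamma_l:L\to SO(n,\C)$, continuous and holomorphic in $\mathring L$, by
\[
\gamma_l=e^{a_l}\ \text{ on }L',\qquad \gamma_l=\sigma_le^{b_l}\ \text{ on }\Omega.
\]
Let $\Gamma_t$ be given by Lemma \ref{lem:period} for $\Phi_0$. Since $\gamma_l\to I$ on $T$, there are $t_l\to0$ such that the null forms $\Phi_l=\gamma_l\Gamma_{t_l}\Phi_0$ satisfy $\Pcal(\Phi_l-\Phi_0)=0$. Integrating as in Step 3 above gives pairs $(F_l,\Phi_l)$ on $L$ which converge to $(F_0,\Phi_0)$ on $L'$.

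\smallskip
\emph{Estimates.} We have no bound for $\sigma_l$ on $\Omega$. However, it is the leftmost factor and it fixes $\xi$, so
\[
\la\Phi_l,\xi\ra=\la e^{b_l}\Gamma_{t_l}\Phi_0,\xi\ra\longrightarrow\la\Phi_0,\xi\ra\quad\text{uniformly on }\Omega.
\]
Hence $F_l\cdot\xi\to F_0\cdot\xi$ on $\Omega$, and $F_l$ satisfies \eqref{eq:gap} for large $l$. On $C\cup\lambda\cup\Upsilon$ we have $\Phi_l\to e^{hN}\Phi_0$. Thus $F_l\to F_0+v$ on $\Upsilon$, and $|F_l|>R$ there for large $l$. This proves the estimates on $\Omega$. They hold on $G\Omega$ because $|F_l|$ is invariant.
\end{proof}

\begin{lemma}\label{lem:step}
Let $K$ and $T$ be as in Lemma \ref{lem:collapse}. Let $(F_0,\Phi_0)$ be a pair on $K\cup T$ with $|F_0|>r$ on $(K\cup T)\setminus\mathring K$ and $|F_0|>R$ on $T\cap bL$. Then it can be approximated on $K\cup T$ by pairs $(F,\Phi)$ on $L$ with $|F|>r$ on $L\setminus\mathring K$ and $|F|>R$ on $bL$.
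\end{lemma}

\begin{proof}
By Proposition \ref{prop:main} we may assume that the pair is defined on $L$. The components of $L\setminus(K\cup T)$ are half-discs, permuted freely by $G$. Choose in each of them, equivariantly, a closed half-disc with piecewise smooth boundary, and let $L_*$ be the closure of the complement in $L$ of these closed half-discs. If they are large enough, then $|F_0|>r$ on $L_*\setminus\mathring K$ and $|F_0|>R$ on $L_*\cap bL$.

Take one closed half-disc $D$ from each orbit. Divide the arc $\overline{bD\setminus bL}$ into consecutive subarcs $\kappa_1,\dots,\kappa_d$, and choose unit vectors $\xi_i$ such that $F_0\cdot\xi_i>r$ on $\kappa_i$. We may assume that $F_0\cdot\xi_1>R$ at the initial point of the arc, that $F_0\cdot\xi_d>R$ at its terminal point, and that $\xi_{i+1}\ne-\xi_i$. Join the division points to $bL$ by disjoint arcs $\lambda_1,\dots,\lambda_{d-1}$ in $D$. They cut $D$ into closed half-discs $\Omega_i\supset\kappa_i$. By Lemma \ref{lem:edges} (ii), the restriction of the pair to $L_*$ extends over $\lambda_i$ with values in the convex set
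\[
\{y\in\R^n: y\cdot\xi_i>r,\ y\cdot\xi_{i+1}>r\},
\]
and with both scalar products exceeding $R$ at the end of $\lambda_i$ on $bL$.

The union of $L_*$ and all translates of these arcs is a core containing $T$. By Proposition \ref{prop:main}, the extended pair can be approximated on this core by a pair on $L$. The latter satisfies the hypotheses of Lemma \ref{lem:push} for every $(\Omega_i,\xi_i)$. Apply that lemma to each of these finitely many half-discs in turn. Each application changes the pair arbitrarily little on $L_*$ and on the other orbits of half-discs, so all the strict inequalities already in force are preserved.
\end{proof}

Now let $X$ be arbitrary. Choose an exhaustion $\varnothing=L_0\subset L_1\subset\cdots$ by connected, invariant, smoothly bounded compact Runge domains with $L_{j-1}\subset\mathring L_j$. Triangulate $X$ so that they are polyhedra. For each $j\ge1$, collapse the triangles of $L_j$ outside $L_{j-1}$ as in the proof of Lemma \ref{lem:collapse}. Let $T$ consist of all vertices and of the edges that are never removed. Then $T$ is a closed graph containing $X_0$, and $T\cap L_j$ has the properties in Lemma \ref{lem:collapse} for $L=L_j$ and $K=L_{j-1}$.

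\begin{proposition}\label{prop:global}
Let $(F_*,\Phi_*)$ be a pair on $T$, and let $\delta:T\to(0,1]$ be continuous and invariant. Let $r_j,R_j$ $(j\ge1)$ be real numbers with $\max(r_j,r_{j+1})\le R_j$ such that
\[
|F_*|>r_j+1\ \text{ on }T\cap(L_j\setminus\mathring L_{j-1}),\qquad
|F_*|>R_j+1\ \text{ on }T\cap bL_j.
\]
Then there is an equivariant conformal minimal immersion $F:X\to\R^n$ such that
\begin{gather}
|F-F_*|+|2\di F-\Phi_*|\le\delta\ \text{ on }T,\label{eq:carleman}\\
|F|\ge r_j\ \text{ on }L_j\setminus\mathring L_{j-1},\qquad |F|\ge R_j\ \text{ on }bL_j\qquad(j\geq1).\label{eq:growth}
\end{gather}
\end{proposition}

\begin{proof}
Starting from $(F_*,\Phi_*)$, we construct pairs $(F_j,\Phi_j)$ on $L_j\cup T$ which satisfy \eqref{eq:carleman} strictly, with $\Phi_j$ in place of $2\di F$, and which satisfy \eqref{eq:growth} strictly for the indices up to $j$. Given the pair with index $j-1$, Lemma \ref{lem:step} applies to it with $K=L_{j-1}$, $L=L_j$, $r=r_j$ and $R=R_j$. It yields a pair on $L_j$ which is as close as desired to the previous one on $L_{j-1}\cup(T\cap L_j)$. By Lemma \ref{lem:edges} (iii), we extend the new pair to $L_j\cup T$ by slightly changing the previous one on the finitely many edges that leave $L_j$. This completes the inductive step.

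If the errors decrease fast enough, the sequence converges locally uniformly and the limit of the forms $\Phi_j$ has no zeros. The limit map $F$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (b)]
Since $F_0|_{X_0}$ is proper, we may choose the exhaustion such that $|F_0|>j+2$ on $X_0\setminus\mathring L_j$ for all $j\ge1$. Lemma \ref{lem:edges} (i) gives a pair $(F_*,\Phi_*)$ on $X_0$ with $|F_*|>j+1$ on $X_0\setminus\mathring L_j$. Assign large values to the remaining vertices. The complement of a ball in $\R^n$ is connected, so by Lemma \ref{lem:edges} (ii) the pair extends to $T$ with $|F_*|>j+1$ on $T\setminus\mathring L_j$ for all $j\geq1$. Using a fine enough triangulation, we also arrange that the values of $F_*$ at the vertices in $\mathring L_1\setminus X_0$ affinely span $\R^n$.

Apply Proposition \ref{prop:global} with $R_j=j$, $r_1=-2$, and $r_j=j-1$ for $j\ge2$. The resulting immersion is proper by \eqref{eq:growth}, and it is nondegenerate if $\delta$ is small.
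\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (a)]
Take any exhaustion, and let $(F_*,\Phi_*)$ be the pair on $X_0$ given by Lemma \ref{lem:edges} (i). We first modify it so that
\begin{equation}\label{eq:large}
|F_*|>j+1\quad\text{on }X_0\cap bL_j\text{ for all }j\ge1.
\end{equation}
The points of $Y=X_0\cap\bigcup_jbL_j$ lie on mirrors and form a closed discrete set disjoint from $Q$. Let $M$ be a component of the fixed set of a reflection. We keep the normal field $\nu$ along $M$ and change only the immersed curve $F_*:M\to E_+$, equivariantly and away from $Q$.

If $\dim E_+\ge2$, we insert a long immersed detour near each point of $Y\cap M$.

If $\dim E_+=1$, then $M$ is an open arc on which $F_*$ is strictly monotone. At a point $x\in M\cap Q$, a nontrivial rotation in $G_x$ fixes $F_*(x)$ but moves the tangent vector of $F_*|_M$, which spans $E_+$. Hence $F_*(x)=0$, and there is at most one such point. An element of $G$ which preserves $M$ either fixes it pointwise or reverses it about this point, and in the latter case it acts by $-1$ on $E_+$. We may therefore replace $F_*|_M$ by a monotone immersion with the same direction and the same symmetry, unchanged near $M\cap Q$, which satisfies \eqref{eq:large} on $M$.

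Now extend the pair to $T$ as in the preceding proof, with $|F_*|>j+1$ on $T\cap bL_j$. Apply Proposition \ref{prop:global} with $R_j=j$ and $r_j=-2$. A divergent path in $X$ meets $bL_j$ for all large $j$, so its image under $F$ is unbounded. Hence $F$ is complete. It is nondegenerate as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:homotopy}]
Let $F_0:X\to\R^n$ be an equivariant immersion. After an equivariant isotopy of $X$, Lemma \ref{lem:edges} (i) gives a pair $(F_0|_T,\Phi_*)$ on $T$. Apply Proposition \ref{prop:global} with $r_j=R_j=-2$. If $\delta$ is small enough, the maps $(1-s)F_0+sF$, $s\in[0,1]$, are immersions on a fixed invariant neighbourhood $U$ of $T$.

We claim that there is an isotopy of equivariant embeddings $\psi^s:X\to X$ with $\psi^0=\mathrm{id}$ and $\psi^1(X)\subset U$. Pushing the half-discs of $L_j\setminus(L_{j-1}\cup T)$ inward from $bL_j$ gives a compactly supported equivariant isotopy $\psi_j^s$ of $X$. It fixes $L_{j-1}\cup T$ pointwise, and $\psi_j^1$ maps $L_j$ into any given neighbourhood of $L_{j-1}\cup T$. Choose these isotopies inductively so that $\psi_1^1\circ\dots\circ\psi_j^1$ maps $L_j\cup T$ into $U$. The sequence $\psi_1^s\circ\dots\circ\psi_j^s$ is eventually constant on each compact set, and its limit $\psi^s$ proves the claim.

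The three families $F_0\circ\psi^s$, $((1-s)F_0+sF)\circ\psi^1$ and $F\circ\psi^{1-s}$ form an equivariant regular homotopy from $F_0$ to $F$.

If $X$ has finite conformal type, we use instead a graph $T$ which is a core. We obtain $F$ from Proposition \ref{prop:main} with $S=T$, and $\psi^s$ by radial compression of the punctured discs $\{0<|z_p|<1\}$ towards $T$.
\end{proof}

\section{Periodic minimal surfaces}\label{sec:periodic}

The first assertion of Proposition \ref{prop:main} does not require $\Re\Phi_0$ to be exact. It therefore also applies to infinite groups with finitely many linear parts, such as the crystallographic groups. The following result should be compared with \cite[Theorem 7.1]{F}.

\begin{theorem}
Let a group $\wt G$ act effectively and properly discontinuously on a connected Riemann surface $\wt X$ by holomorphic or antiholomorphic maps. Let it act on $\R^n$, $n\ge3$, by isometries whose linear parts form a finite group. Let $H\subset\wt G$ be the subgroup of holomorphic elements which act on $\R^n$ by translations, and assume that $X=\wt X/H$ has finite conformal type. If the set of points of $\wt X$ with nontrivial stabiliser has an invariant neighbourhood admitting a smooth equivariant immersion into $\R^n$, then there is a complete equivariant conformal minimal immersion $\wt X\to\R^n$ whose metric has finite total curvature on $X$.
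\end{theorem}

\begin{proof}
Let $F_0$ be the given immersion. An element of $H$ which fixes a point $x$ also fixes $F_0(x)$. It then acts trivially on $\R^n$, so its differential at $x$ is the identity, and it is trivial. Thus $H$ acts freely. The finite group $G=\wt G/H$ acts effectively on $X$, and it acts orthogonally on $\R^n$ by linear parts.

Choose a graph $T\subset X$ which is a core. Its preimage $\wt T$ is a deformation retract of $\wt X$. The constructions in Lemma \ref{lem:edges} are carried out one orbit at a time, so they give a $\wt G$-equivariant pair $(F_*,\Phi_*)$ on $\wt T$. The form $\Phi_*$ descends to a null form on $T$. Let $\Phi$ be an approximation of it given by Proposition \ref{prop:main}.

The pullback of $\Re\Phi$ to $\wt X$ has the same integral as $dF_*$ over every edge of $\wt T$. It therefore has a primitive $F$ which agrees with $F_*$ at all vertices, and this primitive is $\wt G$-equivariant. Since $\Phi$ has a pole at every puncture of $X$, the induced metric on $X$ is complete and has finite total curvature. Its lift to $\wt X$ is complete as well.
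\end{proof}

\end{document}
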